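# The oracle property of MM-Bridge estimators when $s\log p=o(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smucler and Yohai proved the oracle property of MM-Bridge and adaptive MM-Bridge estimators for a fixed number of covariates. We treat $p$ covariates, $s$ of them active, with $s\log p=o(n)$. In a natural range of tuning parameters we give a necessary and sufficient condition for the global minimiser to have the oracle property. The scale estimate need only be consistent, the errors need no moments, and no irrepresentable condition is used. For small bridge exponents, and for SCAD and MCP, the oracle property holds throughout this sparsity range for signals of size $C\sqrt{\log p/n}$. This removes the requirement $n\gtrsim s^2$ of earlier oracle theorems for robust regression. The main tool is a normal approximation for redescending M-estimators in arbitrary fixed designs of rank $s$ whose maximal leverage $h$ satisfies $h\log(2s)\to0$.

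## 1. Previous results

Smucler and Yohai [16, Theorems 5 and 6] proved that the MM-Bridge estimator with exponent below one, and the adaptive MM-Bridge estimator with exponent at most one, have the oracle property when $p$ is fixed. Kepplinger [6] obtained a result of this kind for adaptive elastic-net S-estimators. The strongest comparable results I know in growing dimension are the following.

* **Penalised nonconvex losses.** Loh [9] showed that stationary points near the truth equal a local oracle estimator when $n\gtrsim\max(s^2,s\log p)$. She uses SCAD-type penalties, a fixed scale and an $\ell_1$ side constraint. Related oracle results appear in [1, 4]. Rates for $\ell_1$-penalised bounded losses appear in [3, 11].
* **Penalised convex robust losses.** Pan, Sun and Zhou [12] obtain the oracle rate when $n\gtrsim s\log p$. For equality with the oracle estimator they also need $n\gtrsim\max(s^2,s\log p)$. They allow asymmetric errors.
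* **Known support.** Smucler [15] proved asymptotic normality of MM-estimators essentially when $s^3/n\to0$. For roots of M-estimating equations, Portnoy [13] needs $(s\log n)^{3/2}/n\to0$. Mammen's expansion [10], which does not require symmetry, needs $hn^{1/3}(\log n)^{2/3}\to0$. The results [2, 8] in proportional dimension concern convex losses and more special designs.

This paper makes three advances, under the error assumption of [16].

1. The oracle property, including asymptotic normality, is proved under $s\log p=o(n)$ for unconstrained global minimisers with an estimated scale.
2. For bridge and adaptive bridge penalties, the condition on the penalty bias is shown to be both necessary and sufficient.
3. The leverage condition for normality is reduced to $h\log(2s)\to0$.

The results concern minimisers. I make no claim about computing them.

## 2. Results

We observe independent copies $(x_i,y_i)$, $i\le n$, of
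$$y=x^T\beta_0+u,\qquad x\in\mathbb R^p,\qquad u\text{ independent of }x .$$
The dimension $p$, the vector $\beta_0$ and the law of $x$ may depend on $n$. The law of $u$ and the loss $\rho$ are fixed. Put
$$S=\operatorname{supp}\beta_0,\quad s=|S|\ge1,\quad \beta_{\min}=\min_{j\in S}|\beta_{0j}|,\quad \Sigma=\mathbb Exx^T,\quad \Sigma_S=\mathbb Ex_Sx_S^T .$$
We write $X$ for the design matrix, $\mathbb E_n$ for the sample mean, and $\|\cdot\|$ for the Euclidean or operator norm. "Whp" means with probability tending to one.

**(A1)** The loss $\rho$ is even, nondecreasing on $[0,\infty)$, and strictly increasing there while $\rho<1$. Also $\rho(0)=0$, $\rho=1$ outside a compact set, and $\rho''$ exists and is Lipschitz.

**(A2)** The error has an even continuous density $f$, nonincreasing on $[0,\infty)$ and strictly decreasing near $0$.

**(A3)** The eigenvalues of $\Sigma$ lie in $[1/K,K]$, and
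$$\omega(M):=\sup_n\sup_{\|a\|=1}\mathbb E\big[(a^Tx)^2\mathbf 1\{|a^Tx|>M\}\big]\to0\quad\text{as }M\to\infty .$$

**(A4)** The event $\mathcal E=\{\max_j\mathbb E_nx_j^2\le K\}$ holds whp, and $\log(2s)\max_i\|x_{i,S}\|^2=o_P(n)$.

**(A5)** A sequence $\ell\ge\log(2p)$ is given, with $\ell\to\infty$ and $s\ell=o(n)$. We put $\lambda_0=\sqrt{\ell/n}$.

Tukey's bisquare satisfies (A1), and (A2) is condition B3 of [16]. If $p\to\infty$, take $\ell=\log(2p)$. Given bounded eigenvalues and (A5), conditions (A3) and (A4) hold for sub-Gaussian designs. They also hold if the marginals $a^Tx$, $\|a\|=1$, have bounded moments of some order $k\ge4$, with $p=o(n^{k/4})$ and $s\log(2s)=o(n^{1-2/k})$.

Define
$$\rho_\sigma(t)=\rho(t/\sigma),\quad \psi_\sigma=\rho_\sigma',\quad b_\sigma=\mathbb E\psi_\sigma'(u),\quad L_\sigma(\beta)=\mathbb E_n\rho_\sigma(y-x^T\beta).$$
Let $\hat\sigma$ be any statistic converging in probability to some $\sigma_0>0$, and put $\nu^2=\mathbb E\psi_{\sigma_0}(u)^2/b_{\sigma_0}^2$. The *oracle estimator* $\hat\beta^o$ minimises $L_{\hat\sigma}$ over vectors supported in $S$. An estimator $\hat\beta$ has the *oracle property* if $\operatorname{supp}\hat\beta=S$ whp and
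$$\frac{\sqrt n\,a^T(\hat\beta_S-\beta_{0,S})}{\nu\,(a^T\Sigma_S^{-1}a)^{1/2}}\ \xrightarrow{d}\ N(0,1)\tag{1}$$
for every deterministic sequence of nonzero vectors $a\in\mathbb R^S$.

### The main theorem

Let $q=q_n\in[0,1]$, fix $\varsigma\ge0$, and let $\lambda,\delta$ be positive deterministic sequences. Given a pilot estimator $\tilde\beta$, let
$$\hat\beta\in\arg\min_{\beta\in\mathbb R^p}\Big\{L_{\hat\sigma}(\beta)+\lambda^{2-q}\sum_{j=1}^p\Big(\frac{\delta}{|\tilde\beta_j|}\Big)^{\varsigma}|\beta_j|^q\Big\}.\tag{2}$$
Here $|t|^0=\mathbf 1\{t\ne0\}$, and an infinite weight forces $\beta_j=0$. For $\varsigma=0$ no pilot is needed and (2) is the MM-Bridge estimator. For $\varsigma>0$ it is the adaptive MM-Bridge estimator. For $j\in S$ put $w_j=\lambda^{2-q}(\delta/|\beta_{0j}|)^\varsigma$, and set
$$\Pi=\sum_{j\in S}w_j|\beta_{0j}|^q,\qquad d=q\Big(\sum_{j\in S}w_j^2|\beta_{0j}|^{2q-2}\Big)^{1/2}.$$
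These measure the size and the slope of the penalty at $\beta_0$.

**Theorem 1.** Assume (A1)–(A5). There are constants $A,C$, depending only on $\rho,f,\sigma_0,K,\omega,\varsigma$, with the following property. Suppose that
$$\lambda\ge A\lambda_0,\qquad\beta_{\min}\ge A\lambda,\qquad\Pi\to0 .$$
If $\varsigma>0$, suppose also that $\beta_{\min}\ge2\delta$ and that $\|\tilde\beta-\beta_0\|_\infty\le\delta$ whp. Then $\hat\beta^o$ is unique whp and satisfies (1). For any measurable choice of minimiser in (2):

1. $\|\hat\beta-\hat\beta^o\|\le Cd$ whp.
2. If $d\le\lambda/A$, then $\operatorname{sign}\hat\beta=\operatorname{sign}\beta_0$ whp.
3. **$\hat\beta$ has the oracle property if and only if $\sqrt n\,d\to0$.**

Some bound on $\Pi$ is natural: since $0\le L_\sigma\le1$, every minimiser has penalty at most one.

**Corollary 2.** Assume (A1)–(A5). Take $\varsigma=0$, $0\le q\le n^{-1/2}$ and $\lambda=A\lambda_0$. Suppose $\beta_{\min}\ge A^2\lambda_0$ and, if $q>0$, that $\|\beta_0\|_\infty\le e^{\sqrt n}$. Then $\hat\beta$ has the oracle property.

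When $p\ge s^{1+\epsilon}$ and $\ell=\log(2p)$, this signal size is optimal up to a constant, even for Gaussian designs and errors. At this signal size, support recovery by any method requires $s\log p=O(n)$. Both facts follow from the lower bounds in [19].

**Fixed exponent.** Let $q\in(0,1)$ be fixed, $\varsigma=0$ and $\lambda=A\lambda_0$, with nonzero coefficients of order one. Then $nd^2\asymp s\ell^{2-q}/n^{1-q}$ and $\Pi=O(nd^2)$. So the oracle property holds when $s=o(n^{1-q}\ell^{q-2})$, and this threshold is exact within the range $\Pi\to0$.

**Fixed dimension.** For fixed $p$, $\beta_0$ and law of $x$, conditions (A3) and (A4) only ask that $\Sigma$ be finite and nonsingular. Take $\delta=\lambda$ and let $\ell\to\infty$ slowly. The tuning parameter of [16] is $\iota_n=n\lambda^{2-q+\varsigma}$. For $q>0$, their conditions $\iota_nn^{(\varsigma-q)/2}\to\infty$ and $\iota_n/\sqrt n\to0$ say exactly that $\sqrt n\lambda\to\infty$ and $\sqrt n\,d\to0$. Thus Theorem 1 contains their oracle theorem for losses with Lipschitz $\rho''$. They require only that $\rho''$ be continuous.

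### General penalties

Fix a compact interval $I\subset(0,\infty)$. Consider penalties $P(\beta)=\sum_jP_j(|\beta_j|)$, where $P_j:[0,\infty)\to[0,\infty]$ and $P_j(0)=0$. For $j\in S$ we require $P_j$ to be finite, nondecreasing and concave. Using right derivatives, put
$$d_P^2=\sum_{j\in S}P_j'(|\beta_{0j}|/2)^2 .$$

**Theorem 3.** Assume (A1)–(A5). There are constants $A_0,C$ such that whp the following holds simultaneously for all $\sigma\in I$, all such penalties, all $\lambda\ge A_0\lambda_0$ and all $\eta\in[0,1/A_0]$.

(a) $L_\sigma$ has a unique minimiser $\beta^\sigma$ among vectors supported in $S$, and $\|\beta^\sigma-\beta_0\|_\infty\le C\lambda_0$.

Now suppose that
$$P(\beta_0)\le1/A_0,\qquad P_j(t)\ge\lambda\min(t,\lambda)\quad(j\notin S,\ t\ge0),\tag{3}$$
and let $\hat\beta$ be any vector at which $L_\sigma+P$ is within $\eta$ of its infimum.

(b) If $P_j(\lambda)\le\lambda^2$ for $j\in S$, then $\|\hat\beta-\beta_0\|^2\le C(s\lambda^2+\eta)$.

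(c) If $\beta_{\min}\ge\lambda$ and $P_j(|\beta_{0j}|)\le\beta_{0j}^2/A_0$ for $j\in S$, then
$$\|\hat\beta-\beta^\sigma\|^2+\lambda\|\hat\beta_{S^c}\|_1\le C(d_P^2+\eta).$$

(d) If, in (c), $\eta=0$ and $d_P\le\lambda/A_0$, then $\operatorname{sign}\hat\beta=\operatorname{sign}\beta_0$.

This has three immediate consequences.

* Take SCAD or MCP with tuning parameter a large multiple of $\lambda_0$, and let $\beta_{\min}\ge C'\lambda_0$ with $C'$ large. Then $d_P=0$, so whp the global minimiser *equals* $\hat\beta^o$, under $s\ell=o(n)$.
* Parts (a)–(c) supply pilots for Theorem 1. For example, (b) applies to the MM-Lasso when $\lambda\|\beta_0\|_1\le1/A_0$.
* If $k\le n/(2A_0)$ observations are replaced arbitrarily and the scale stays in $I$, then (b) and (c) hold for the corrupted minimiser with $\eta=2k/n$.

### Fixed designs

Functions act on vectors coordinatewise, and $\mathbf u=(u_1,\dots,u_n)^T$.

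**Theorem 4.** Assume (A1) and (A2). Let $H$ be a deterministic $n\times n$ orthogonal projection of rank $s\ge1$. Put $h=\max_iH_{ii}$ and suppose $h\log(2s)\to0$. There are random vectors $v_\sigma\in\operatorname{range}H$, $\sigma\in I$, with the following properties.

(a) Whp, $H\psi_\sigma(\mathbf u-v_\sigma)=0$ for all $\sigma\in I$. Moreover $\sup_\sigma\|v_\sigma\|_\infty=o_P(1)$ and $\sup_\sigma\|v_\sigma\|=O_P(\sqrt s)$.

(b) Let $\ell\ge\log(2s)$ with $\ell\to\infty$. Let $\mathcal A\subset\mathbb R^n$ be a deterministic set of at most $e^\ell$ vectors of norm at most one. Then whp
$$\sup_{\sigma\in I}\max_{\alpha\in\mathcal A}\big(|\alpha^Tv_\sigma|+|\alpha^T\psi_\sigma(\mathbf u-v_\sigma)|\big)\le C\sqrt\ell ,$$
where $C$ depends only on $\rho,f,I$.

(c) Let $\sigma_0\in I$ and $\theta_n\to0$, and let $\alpha\in\operatorname{range}H$ be a deterministic unit vector. Then
$$\sup_{|\sigma-\sigma_0|\le\theta_n}\Big|\alpha^Tv_\sigma-\frac{\alpha^T\psi_{\sigma_0}(\mathbf u)}{b_{\sigma_0}}\Big|=o_P(1),\qquad \frac{\alpha^T\psi_{\sigma_0}(\mathbf u)}{b_{\sigma_0}}\xrightarrow{d}N(0,\nu^2).$$

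If $H$ is a hat matrix, $v_\sigma$ is the error in the fitted values of a root of the M-estimating equation. For comparison, $h\to0$ is necessary for normality of all contrasts even for least squares, when the errors are not Gaussian [5].

### A consistent scale

Let $\rho_0$ satisfy (A1), let $b\in(0,1)$, and define $\sigma_0$ by $\mathbb E\rho_0(u/\sigma_0)=b$. The M-scale of the residuals is
$$\sigma_n(\beta)=\inf\{\sigma>0:\mathbb E_n\rho_0((y-x^T\beta)/\sigma)\le b\}.$$

**Proposition 5.** Assume (A2)–(A5). Let $q=q_n\in[0,1]$, $\mu/\lambda_0\to\infty$ and $\mu^{2-q}\sum_j|\beta_{0j}|^q\to0$. If $\check\beta$ minimises the S-Bridge criterion $\sigma_n(\beta)^2+\mu^{2-q}\sum_j|\beta_j|^q$ to within $o_P(1)$, then $\sigma_n(\check\beta)\to\sigma_0$ in probability.

Such a $\mu$ exists whenever the hypotheses of Theorem 1 hold with $\varsigma=0$: let $\mu/\lambda\to\infty$ slowly.

## 3. Preliminaries

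Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $\rho,f,I,K,\omega$. They never depend on $A$ or $A_0$. We use the following standard facts.

* **Gaussian concentration** [18]. If $g\sim N(0,I_n)$ and $F$ is $\Lambda$-Lipschitz, then $\mathbb P(|F(g)-\mathbb EF(g)|>t)\le2e^{-ct^2/\Lambda^2}$.
* **Matrix Bernstein** [17]. For independent centred symmetric $s\times s$ matrices with $\|Y_i\|\le R$ and $\|\sum\mathbb EY_i^2\|\le V$, we have $\mathbb P(\|\sum Y_i\|>t)\le2s\exp\{-t^2/(2V+2Rt/3)\}$.
* **Contraction** [7, Theorem 4.12]. Let $\epsilon_i$ be independent signs, let $\phi_i$ be 1-Lipschitz with $\phi_i(0)=0$, and let $G$ be convex and increasing. For bounded $\mathcal T\subset\mathbb R^n$,
$$\mathbb EG\Big(\tfrac12\sup_{t\in\mathcal T}\Big|\sum\epsilon_i\phi_i(t_i)\Big|\Big)\le\mathbb EG\Big(\sup_{t\in\mathcal T}\Big|\sum\epsilon_it_i\Big|\Big).$$
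* **The VC bound** ([18, Chapter 8], with the bounded differences inequality). For a class of sets of VC dimension $k$, the uniform deviation of the empirical measure exceeds $C\sqrt{k/n}+\sqrt{t/n}$ with probability at most $e^{-2t}$.

Write $\dot\psi_\sigma=\partial_\sigma\psi_\sigma$. By (A1), the functions $\psi_\sigma(t)$, $\psi'_\sigma(t)$ and $\dot\psi_\sigma(t)$ are bounded and Lipschitz on $I\times\mathbb R$. The first and third are odd in $t$, and the second is even. Fix $T$ such that all three vanish for $|t|\ge T-1$. Let $\bar{\mathbf u}$ be $\mathbf u$ with its coordinates clipped to $[-T,T]$. Then
$$\psi_\sigma(\bar{\mathbf u}-v)=\psi_\sigma(\mathbf u-v)\ \text{ if }\|v\|_\infty\le1,\qquad \psi_\sigma'(\bar{\mathbf u})=\psi_\sigma'(\mathbf u).\tag{4}$$
By (A2) we have Khinchine's representation $u\overset d=VU$. Here $U$ is uniform on $[-1,1]$, and $V>0$ is independent of $U$ with law $-2t\,df(t)$.

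**Lemma 6.** We have $b_*:=\min_Ib_\sigma>0$. For all $\sigma\in I$ and $\Delta\in\mathbb R^p$,
$$\mathbb EL_\sigma(\beta_0+\Delta)-\mathbb EL_\sigma(\beta_0)\ge c\min(\|\Delta\|^2,1).$$

*Proof.* We have $b_\sigma=\mathbb E[\psi_\sigma(V)/V]$. On $(0,\infty)$ the function $\psi_\sigma$ is continuous and nonnegative, and it is not identically zero near $0$. The law of $V$ charges every open interval near $0$. So $b_\sigma>0$, and $b_*>0$ by continuity.

The even function $g(t)=\mathbb E\rho_\sigma(u-t)-\mathbb E\rho_\sigma(u)$ satisfies
$$g'(t)=\mathbb E\frac{\rho_\sigma(t+V)-\rho_\sigma(t-V)}{2V}\ge0\qquad(t\ge0).$$
Also $g''(0)=b_\sigma$ and $g''$ is $C$-Lipschitz. Hence $g(t)\ge c\min(t^2,1)$.

Choose $M$ with $\omega(M)\le1/(2K)$. Then
$$\mathbb E\min((a^Tx)^2,M^2)\ge1/(2K)\qquad(\|a\|=1).\tag{5}$$
The claim follows from $\min(r^2t^2,1)\ge\min(r^2,M^{-2})\min(t^2,M^2)$. ∎

**Lemma 7.** Let $G=-G\subset\mathbb R^n$ be Borel, and let $F:G\to\mathbb R$ be odd and $\Lambda$-Lipschitz. Then
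$$\mathbb P(\bar{\mathbf u}\in G,\ |F(\bar{\mathbf u})|>t)\le2e^{-ct^2/\Lambda^2}.$$

*Proof.* Extend $F$ to $\mathbb R^n$ by McShane's formula $F_1(z)=\inf_{z'\in G}\{F(z')+\Lambda\|z-z'\|\}$. Then $(F_1(z)-F_1(-z))/2$ is an odd $\Lambda$-Lipschitz extension of $F$.

Let $g_i$ be independent standard normal variables, with distribution function $\Phi$. If $f>0$ everywhere, represent $u_i$ as $F_u^{-1}(\Phi(g_i))$, where $F_u$ is the distribution function of $u$. Then $\bar u_i$ is an odd function of $g_i$ with Lipschitz constant at most $1/f(T)$. Otherwise $f$ has bounded support, so $V$ is bounded. In that case represent $u_i$ as $V_i(2\Phi(g_i)-1)$ and condition on the $V_i$.

In both cases the extension, evaluated at $\bar{\mathbf u}$, is an odd $C\Lambda$-Lipschitz function of $g$. It has mean zero, and Gaussian concentration applies. ∎

## 4. Proof of Theorem 4

We show that the estimator is an odd Lipschitz function of the errors on a symmetric set of high probability, and then apply Lemma 7. Viewing an M-estimator as a smooth function of underlying Gaussian variables is also the starting point of [8].

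Put $m=s/h$. Then $m\to\infty$ and $\log m=o(1/h)$. The next lemma handles Lipschitz constants that depend on the very quantity we want to bound.

**Lemma 8.** Let $G=-G$ be Borel, and let $F:G\to\operatorname{range}H$ be odd. Suppose that for all $z,z'\in G$,
$$\|F(z)\|\le C_1m,\qquad\|F(z)-F(z')\|\le C_1(1+\|F(z')\|_\infty)\|z-z'\| .$$
Then, for fixed $C_1$, $\epsilon\in(0,1]$ and $k$, and uniformly over such $F$ and $G$,
$$\mathbb P(\bar{\mathbf u}\in G,\ \|F(\bar{\mathbf u})\|_\infty>\epsilon)=o(m^{-k}).$$

*Proof.* Constants here may depend on $C_1$ and $\epsilon$. Let $t\ge\epsilon$. On the symmetric set $\{z\in G:\|F(z)\|_\infty\le2t\}$, the map $F$ is $Ct$-Lipschitz. Its coordinate $F_i=(He_i)^TF$ is therefore $Ct\sqrt{H_{ii}}$-Lipschitz there. Lemma 7 gives
$$\mathbb P(\bar{\mathbf u}\in G,\ t<\|F(\bar{\mathbf u})\|_\infty\le2t)\le\sum_{i:H_{ii}>0}2e^{-2c/H_{ii}}\le Ce^{-c/h}\sum_iH_{ii}=Cse^{-c/h}.$$
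Sum over the $O(\log m)$ values $t=2^j\epsilon\le C_1m$, and use $\log m=o(1/h)$. ∎

**Step 1: a good set.** Define
$$D_\sigma(z)=H\operatorname{diag}(\psi'_\sigma(z_i)-b_\sigma)H,\qquad W(z)=\sup_{\sigma\in I}\big(\|H\psi_\sigma(z)\|+\|H\dot\psi_\sigma(z)\|\big).$$
The matrix $D_\sigma(\bar{\mathbf u})$ is a sum of independent centred matrices acting on $\operatorname{range}H$. Both Bernstein parameters are at most $Ch$. Hence $\mathbb P(\|D_\sigma(\bar{\mathbf u})\|>\epsilon)\le2se^{-c\epsilon^2/h}\to0$ for fixed $\epsilon\in(0,1]$. Since $D_\sigma$ is $C$-Lipschitz in $\sigma$, there is a sequence $\epsilon_n\to0$ with $\sup_\sigma\|D_\sigma(\bar{\mathbf u})\|\le\epsilon_n$ whp.

Let $\phi_\sigma$ be $\psi_\sigma$ or $\dot\psi_\sigma$, and let $B$ be a deterministic matrix with Frobenius norm $\|B\|_F$. The coordinates of $\phi_\sigma(\bar{\mathbf u})$ are independent and centred. So
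$$\mathbb E\|B\phi_\sigma(\bar{\mathbf u})\|^2\le C\|B\|_F^2,\qquad\mathbb E\|B(\phi_\sigma-\phi_{\sigma'})(\bar{\mathbf u})\|^2\le C\|B\|_F^2|\sigma-\sigma'|^2 .$$
By Fatou's lemma, the $\sigma$-derivative has second moment at most $C\|B\|_F^2$ for almost every $\sigma$. Integrating over $I$ gives
$$\mathbb E\sup_\sigma\|B\phi_\sigma(\bar{\mathbf u})\|\le C\|B\|_F.\tag{6}$$
In particular $\mathbb EW(\bar{\mathbf u})\le C\sqrt s=o(m)$. Thus $\bar{\mathbf u}$ lies whp in the symmetric set
$$G=\{z:\ \sup_\sigma\|D_\sigma(z)\|\le\epsilon_n,\ W(z)\le m\}.$$

**Step 2: a modified equation.** Let $\kappa\in(0,1]$ be a small constant, and let $[w]$ denote $w$ clipped to $[-\kappa,\kappa]$. Define
$$\Gamma_\sigma(t,w)=-(\psi'_\sigma(t)-b_\sigma)w+\int_0^{[w]}\big(\psi'_\sigma(t)-\psi'_\sigma(t-r)\big)\,dr .$$
Then $\Gamma_\sigma(t,0)=0$ and $\Gamma_\sigma(-t,-w)=-\Gamma_\sigma(t,w)$. For $|w|\le\kappa$ we have $\Gamma_\sigma(t,w)=\psi_\sigma(t-w)-\psi_\sigma(t)+b_\sigma w$. Directly from the definition,
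$$|\Gamma_\sigma(t,w)-\Gamma_{\sigma'}(t',w)|\le C|w|\,(|t-t'|+|\sigma-\sigma'|).\tag{7}$$
The integrand is bounded by $C|r|$. Hence, for $z\in G$ and $v,v'\in\operatorname{range}H$,
$$\|H\Gamma_\sigma(z,v)-H\Gamma_\sigma(z,v')\|\le\big(\epsilon_n+C\min\{\kappa,\|v\|_\infty+\|v'\|_\infty\}\big)\|v-v'\|.\tag{8}$$
Choose $\kappa$ so that $\epsilon_n+C\kappa\le b_*/2$ for large $n$. By the contraction mapping theorem, for $z\in G$ the equation
$$b_\sigma v=H\psi_\sigma(z)+H\Gamma_\sigma(z,v)\tag{9}$$
has a unique solution $v_\sigma(z)\in\operatorname{range}H$. By uniqueness it is odd in $z$. Subtracting two instances of (9) and using (7) and (8), we get
$$\|v_\sigma(z)\|\le CW(z),\qquad\|v_\sigma(z)-v_{\sigma'}(z)\|\le CW(z)|\sigma-\sigma'|,\tag{10}$$
$$\|v_\sigma(z)-v_\sigma(z')\|\le C(1+\|v_\sigma(z')\|_\infty)\|z-z'\|.\tag{11}$$
Set $v_\sigma=v_\sigma(\bar{\mathbf u})$ if $\bar{\mathbf u}\in G$, and $v_\sigma=0$ otherwise.

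Apply Lemma 8 at each of the $O(m^2)$ points of an $m^{-2}$-net of $I$, and interpolate using (10). This gives $\sup_\sigma\|v_\sigma\|_\infty=o_P(1)$. So there is a sequence $\epsilon_n'\to0$ such that $\bar{\mathbf u}$ lies whp in the symmetric set
$$G'=\{z\in G:\ \sup_\sigma\|v_\sigma(z)\|_\infty\le\epsilon_n'\}.$$
For large $n$ and $z\in G'$, equation (9) reads $H\psi_\sigma(z-v_\sigma(z))=0$. Together with (4) and (10), this proves (a). By (11), the maps $v_\sigma(z)$ and $r_\sigma(z):=z-v_\sigma(z)$ are $C$-Lipschitz on $G'$.

**Step 3: the derivative in the scale.** For $z\in G'$ and large $n$, the matrix $J_\sigma(z)=H\operatorname{diag}(\psi'_\sigma(r_\sigma(z)))H$ has eigenvalues at least $b_*/2$ on $\operatorname{range}H$. By (10) and the implicit function theorem, $v_\sigma(z)$ is continuously differentiable in $\sigma$, and
$$J_\sigma(z)\dot v_\sigma(z)=H\dot\psi_\sigma(r_\sigma(z)).$$
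The derivative is odd in $z$, and $\|\dot v_\sigma(z)\|\le CW(z)\le Cm$. With $r=r_\sigma(z)$ and $r'=r_\sigma(z')$,
$$J_\sigma(z)\big(\dot v_\sigma(z)-\dot v_\sigma(z')\big)=H\big(\dot\psi_\sigma(r)-\dot\psi_\sigma(r')\big)-H\operatorname{diag}\big(\psi'_\sigma(r)-\psi'_\sigma(r')\big)\dot v_\sigma(z').$$
Thus $\dot v_\sigma$ satisfies the hypotheses of Lemma 8 on $G'$.

On the part of $G'$ where $\|\dot v_\sigma\|_\infty\le1$, the map $\dot v_\sigma$ is $C$-Lipschitz and Lemma 7 applies. The rest of $G'$ has probability $o(m^{-2})$ by Lemma 8. Therefore, uniformly in $\sigma\in I$ and $\|\alpha\|\le1$,
$$\mathbb E\big[(\alpha^T\dot v_\sigma(\bar{\mathbf u}))^2\mathbf 1\{\bar{\mathbf u}\in G'\}\big]\le C.\tag{12}$$

**Step 4: proof of (b).** The functions $\alpha^Tv_\sigma(z)$ and $\alpha^T\psi_\sigma(r_\sigma(z))$ are odd and $C$-Lipschitz on $G'$. By (10), their $\sigma$-derivatives are bounded by
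$$CW(z)+\max_{\alpha\in\mathcal A}\sup_\sigma|\alpha^T\dot\psi_\sigma(z)|.$$
By (6), at $z=\bar{\mathbf u}$ this bound has expectation at most $Ce^\ell$. It is therefore at most $e^{2\ell}$ whp. Apply Lemma 7 with $t=C\sqrt\ell$, for a large $C$, to all $\alpha\in\mathcal A$ and all points of an $e^{-2\ell}$-net of $I$. There are $O(e^{3\ell})$ such pairs, so a union bound proves (b).

**Step 5: proof of (c).** By (9),
$$b_{\sigma_0}\alpha^Tv_{\sigma_0}(z)-\alpha^T\psi_{\sigma_0}(z)=\alpha^TH\Gamma_{\sigma_0}(z,v_{\sigma_0}(z)).$$
The right side is odd. By (7) and (8) it is $C(\epsilon_n+\epsilon_n')$-Lipschitz on $G'$. By Lemma 7 it is $o_P(1)$ at $z=\bar{\mathbf u}$. Next, on $\{\bar{\mathbf u}\in G'\}$, Cauchy–Schwarz and (12) give
$$\sup_{|\sigma-\sigma_0|\le\theta_n}|\alpha^T(v_\sigma-v_{\sigma_0})|^2\le\theta_n\int_I(\alpha^T\dot v_\sigma)^2\,d\sigma=O_P(\theta_n).$$
Finally, $\|\alpha\|_\infty\le\sqrt h\to0$, and $\psi_{\sigma_0}(u)$ is bounded and centred. Lindeberg's theorem gives the normal limit. ∎

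## 5. Uniform bounds for the random design

Assume (A1)–(A5) from now on. Note that $\sqrt s\lambda_0\to0$.

**Lemma 9.** Let $\phi(u,w)$ be 1-Lipschitz in $w$, with $\phi(u,0)=0$. For all $n$ beyond a threshold that does not depend on $\phi$, all $R>0$ and all $t\ge\ell$,
$$\mathbb P\Big(\mathcal E,\ \sup_{\|\Delta\|_1\le R}|(\mathbb E_n-\mathbb E)\phi(u,x^T\Delta)|>CR\sqrt{t/n}\Big)\le e^{-t}.$$

*Proof.* Let $\zeta=CR\sqrt{t/n}$. Each function in the class has variance at most $KR^2$. So for fixed $\Delta$, an independent second sample satisfies $\mathcal E$ and has deviation at most $\zeta/2$ with probability at least $1/2$.

If both samples satisfy $\mathcal E$, then $\max_j\sum_i(x_{ij}^2+x_{ij}'^2)\le2nK$. This event is invariant under swapping paired observations. Symmetrisation therefore bounds the probability in the lemma by
$$4\,\mathbb P\big(\max_j\mathbb E_nx_j^2\le2K,\ Z>\zeta/4\big),\qquad Z=\sup_{\|\Delta\|_1\le R}\Big|\frac1n\sum_i\epsilon_i\phi(u_i,x_i^T\Delta)\Big| .$$
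Condition on data with $\max_j\mathbb E_nx_j^2\le2K$. For $\theta>0$, contraction gives
$$\mathbb E_\epsilon e^{\theta Z/2}\le\mathbb E_\epsilon\exp\Big(\theta R\Big\|\frac1n\sum_i\epsilon_ix_i\Big\|_\infty\Big)\le2p\,e^{\theta^2R^2K/n}.$$
Optimising in $\theta$ bounds the probability by $8p\exp\{-C^2t/(256K)\}$. This is at most $e^{-t}$ for large $C$. ∎

**Lemma 10.** The matrix $\hat\Sigma_S=\mathbb E_nx_Sx_S^T$ satisfies $\|\hat\Sigma_S-\Sigma_S\|=o_P(1)$. For each fixed $M$,
$$\sup_{a\in\mathbb R^S,\ \|a\|=1}\mathbb E_n\big[(a^Tx_S)^2\mathbf 1\{|a^Tx_S|>2M\}\big]\le2\omega(M)+o_P(1).$$

*Proof.* By (A4), choose $t_n=o(n/\log(2s))$ with $\max_i\|x_{i,S}\|^2\le t_n$ whp. Apply matrix Bernstein to the centred versions of $n^{-1}x_{i,S}x_{i,S}^T\mathbf 1\{\|x_{i,S}\|^2\le t_n\}$. Both parameters are at most $Ct_n/n$, so the sum is $o_P(1)$. For every $M'$, the truncation bias is at most $\omega(M')+M'^2\,\mathbb P(\|x_S\|^2>t_n)$. So it tends to zero, which proves the first claim.

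For the second claim, use
$$t^2\mathbf 1\{|t|>2M\}\le2\big(t^2-\min(t^2,M^2)\big).$$
With $t=a^Tx_S$, the sample means of both terms on the right are within $o_P(1)$ of their expectations, uniformly in $a$. This follows from the first claim, and from Lemma 9 with $R=\sqrt s$. The expectation of the right side is at most $2\omega(M)$. ∎

**The oracle root.** Let $H$ project onto the columns of $X_S$. By Lemma 10, whp the eigenvalues of $\hat\Sigma_S$ lie in $[1/(2K),2K]$. Then (A4) gives $h\log(2s)=o_P(1)$. Theorem 4 holds for every deterministic sequence of designs, so by the subsequence principle it applies conditionally on $X$.

Define $\beta^\sigma$, supported in $S$, by $X(\beta^\sigma-\beta_0)=v_\sigma$. Section 6 shows that it is the minimiser in Theorem 3(a). Apply Theorem 4(b) to the vectors
$$X_j/\sqrt{Kn}\quad(j\le p),\qquad\sqrt{n/(2K)}\,X_S(X_S^TX_S)^{-1}e_j\quad(j\in S),$$
where $X_j$ is the $j$th column. There are at most $2p\le e^\ell$ of them, and whp they have norm at most one. We find that whp, for all $\sigma\in I$,
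$$\nabla_SL_\sigma(\beta^\sigma)=0,\qquad\|\nabla L_\sigma(\beta^\sigma)\|_\infty\le C\lambda_0,\qquad\|\beta^\sigma-\beta_0\|_\infty\le C\lambda_0.\tag{13}$$

The next result is a form of local restricted strong convexity, as in [9]. Its error term involves only the inactive coordinates, and it needs no upper bound on sparse eigenvalues of the sample.

**Proposition 11.** There are constants $r_0,c_0\in(0,1]$ and $C_0$ such that whp, for all $\sigma\in I$ and $\|\Delta\|\le r_0$,
$$L_\sigma(\beta^\sigma+\Delta)-L_\sigma(\beta^\sigma)\ge c_0\|\Delta\|^2-C_0\lambda_0\|\Delta_{S^c}\|_1 .$$

*Proof.* Put $B_\sigma(t,w)=\rho_\sigma(t-w)-\rho_\sigma(t)+\psi_\sigma(t)w$. By (13), it suffices to prove the stated lower bound for $n^{-1}\sum_iB_\sigma(u_i-v_{\sigma,i},x_i^T\Delta)$. With $\chi(w)=\min(w^2,|w|)$, we have $|B_\sigma(t,w)|\le C\chi(w)$.

Choose $\tau\in(0,1]$ such that $|\psi'_\sigma(t)-\psi'_{\sigma'}(t')|\le b_*/2$ whenever $|\sigma-\sigma'|\le\tau$ and $|t-t'|\le2\tau$. Given $\sigma$, take a nearest point $\sigma'$ of a fixed finite $\tau$-net of $I$. Put $\xi(u)=(\psi'_{\sigma'}(u)-b_*/2)/2$. Only finitely many functions $\xi$ occur. Each is bounded and has $\mathbb E\xi(u)\ge b_*/4$.

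Whp $\sup_\sigma\|v_\sigma\|_\infty\le\tau$. On that event, for all $w$ and all $0<\kappa\le\tau$,
$$B_\sigma(u_i-v_{\sigma,i},w)\ge\xi(u_i)\min(w^2,\kappa^2)-C_1\chi(w)\mathbf 1\{|w|>\kappa\}.$$
For $|w|\le\kappa$ this is Taylor's formula. For $|w|>\kappa$ it follows from $\kappa^2\le\chi(w)$.

Fix $M\ge1$ so large that $\omega(M)\le1/(2K)$ and $16C_1\omega(M/2)\le b_*/(32K)$. Set $r_0=\tau/(4M)$. Let $r=\|\Delta\|\in(0,r_0]$, take $\kappa=4Mr$, and let $\gamma$ be $\Delta$ with its coordinates in $S$ set to zero. Since $|x^T\Delta|\le2\max(|x_S^T\Delta_S|,|x^T\gamma|)$ and $\chi(2w)\le4\chi(w)$, the average we must bound is at least $T_1-4C_1(T_2+T_3)$, where
$$\begin{aligned}
T_1&=\mathbb E_n\big[\xi(u)\min((x^T\Delta)^2,16M^2r^2)\big],\\
T_2&=\mathbb E_n\big[(x_S^T\Delta_S)^2\mathbf 1\{|x_S^T\Delta_S|>2Mr\}\big],\\
T_3&=\mathbb E_n\big[\chi(x^T\gamma)\mathbf 1\{|x^T\gamma|>2Mr\}\big].
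\end{aligned}$$
The following bounds hold whp, uniformly in $\sigma$ and $\Delta$.

*The term $T_1$.* The unit vector $\Delta/r$ has $\ell_1$-norm in $[1,\sqrt p]$. Apply Lemma 9 with $t=\ell$ to the $CM$-Lipschitz function $\xi(u)\min(w^2,16M^2)$, at $O(\ell)$ dyadic radii. With (5), this gives
$$T_1\ge\frac{b_*}{8K}r^2-CM\lambda_0r\|\Delta\|_1\ge\Big(\frac{b_*}{8K}-o(1)\Big)r^2-C\lambda_0\|\gamma\|_1 .$$
The last step uses $\|\Delta_S\|_1\le\sqrt s\,r$ and $Mr\le1$.

*The term $T_2$.* Lemma 10 gives $T_2\le(2\omega(M)+o(1))r^2$.

*The term $T_3$.* If $\|\gamma\|_1\le\lambda_0$, then on $\mathcal E$ we have $T_3\le K\|\gamma\|_1^2\le K\lambda_0\|\gamma\|_1$.

Otherwise put $r_k=2^k\lambda_0/\sqrt p$ for $k\ge1$, and choose $k$ with $r_k/2<\|\gamma\|\le r_k$. Then $Mr_k\le\min(2Mr,1)$. The function
$$\phi_k(w)=2\big(\chi(w)-M^2r_k^2/2\big)_+$$
is 4-Lipschitz and vanishes at zero. It satisfies
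$$\chi(w)\mathbf 1\{|w|>2Mr\}\le\phi_k(w)\le2w^2\mathbf 1\{|w|>Mr_k/2\}.$$
In particular $\mathbb E\phi_k(x^T\gamma)\le2\omega(M/2)r^2$.

Apply Lemma 9 to every $\phi_k$, with $t=\ell+k$ and radii $2^jr_k$ for $0\le j\le\lceil\log_2\sqrt p\rceil$. The total failure probability on $\mathcal E$ is $O(\ell e^{-\ell})$. Hence
$$T_3\le2\omega(M/2)r^2+C\|\gamma\|_1\sqrt{(\ell+k)/n}.$$
If $k\le4\ell$, the last term is at most $C\lambda_0\|\gamma\|_1$. If $k>4\ell$, use
$$\|\gamma\|_1\le\sqrt p\,r,\qquad n^{-1/2}\le\lambda_0\le2^{1-k}\sqrt p\,r,\qquad p\le e^{k/4}.$$
The last term is then at most $C\sqrt k\,(e^{1/4}/2)^kr^2$, which is $o(1)r^2$ uniformly in $k>4\ell$.

Combining the three bounds proves the proposition with $c_0=\min\{1,b_*/(16K)\}$. ∎

The next lemma will localise global minimisers. Put $N_\lambda(\beta)=\sum_{j\notin S}\lambda\min(|\beta_j|,\lambda)$.

**Lemma 12.** Fix $B>0$. There is a constant $C_B$ such that whp, for all $\sigma\in I$, all $\lambda\ge\lambda_0$ and all $\beta$ with $N_\lambda(\beta)\le B$,
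$$|L_\sigma(\beta)-\mathbb EL_\sigma(\beta)|\le C_B\big(\sqrt s\lambda_0+\sqrt{\lambda_0/\lambda}\big).$$

*Proof.* Write $\rho_\sigma(r)=\int_0^1\mathbf 1\{\rho_\sigma(r)>t\}\,dt$. If $\beta$ is supported in a set $J$ of size $k$, each set $\{\rho_\sigma(y-x^T\beta)>t\}$ is a disjoint union of two half-spaces in $(x_J,y)$. Half-spaces there have VC dimension $k+2$. Apply the VC bound with deviation parameter $k\ell$, and sum over the at most $e^{k\ell}$ sets $J$ and over $k$. We obtain, whp, for all $k\ge1$,
$$\sup_{\sigma\in I}\ \sup_{|\operatorname{supp}\beta|\le k}|L_\sigma(\beta)-\mathbb EL_\sigma(\beta)|\le C\lambda_0\sqrt k.\tag{14}$$

Now let $N_\lambda(\beta)\le B$ and $J=S\cup\{j:|\beta_j|>\lambda\}$. Then $|J|\le s+B/\lambda^2$ and $R:=\|\beta_{J^c}\|_1\le B/\lambda$. If $R=0$, (14) suffices.

Otherwise we use Maurey's sampling argument. Put $k=\lceil1/(\lambda\lambda_0)\rceil$. Form $\beta'$ by replacing $\beta_{J^c}$ with the average of $k$ independent vectors, each equal to $R\operatorname{sign}(\beta_j)e_j$ with probability $|\beta_j|/R$, for $j\notin J$. A variance calculation shows that on $\mathcal E$ some realisation satisfies
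$$(\mathbb E_n+\mathbb E)\big(x^T(\beta-\beta')\big)^2\le2KR^2/k\le2KB^2\lambda_0/\lambda .$$
The vector $\beta'$ has at most $2s+(B+1)/(\lambda\lambda_0)$ nonzero coordinates. Apply (14) to $\beta'$, and use the fact that $\rho_\sigma$ is $C$-Lipschitz. ∎

## 6. Proof of Theorem 3

Work on the event where $\mathcal E$, the bound $\|\hat\Sigma_S\|\le2K$, (13), Proposition 11 and Lemma 12 with $B=3$ all hold. This event does not depend on $\sigma$, $P$, $\lambda$ or $\eta$. The constant $A_0\ge1$ is taken large.

**Localisation.** Suppose that $N_\lambda(\beta)\le3$ and $L_\sigma(\beta)\le L_\sigma(\beta_0)+2/A_0$. Lemmas 6 and 12 give
$$c\min(\|\beta-\beta_0\|^2,1)\le2/A_0+C\big(\sqrt s\lambda_0+A_0^{-1/2}\big).$$
Also $\|\beta^\sigma-\beta_0\|\le C\sqrt s\lambda_0\to0$. So $\|\beta-\beta^\sigma\|\le r_0$ once $A_0$ and $n$ are large.

**Part (a).** Proposition 11 gives $L_\sigma(\beta^\sigma)\le L_\sigma(\beta_0)$. Let $\beta$ be supported in $S$ with $L_\sigma(\beta)\le L_\sigma(\beta^\sigma)$. By localisation, $\|\beta-\beta^\sigma\|\le r_0$. Proposition 11 then forces $\beta=\beta^\sigma$. The sup-norm bound is part of (13).

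**A basic inequality.** By (3), $L_\sigma(\hat\beta)+P(\hat\beta)\le L_\sigma(\beta_0)+2/A_0$. Hence $N_\lambda(\hat\beta)\le P(\hat\beta)\le3$. So $\Delta=\hat\beta-\beta^\sigma$ has norm at most $r_0$. Comparing the criterion at $\hat\beta$ and $\beta^\sigma$ gives
$$c_0\|\Delta\|^2-C_0\lambda_0\|\Delta_{S^c}\|_1+N_\lambda(\Delta)\le Y+\eta,\qquad Y:=\sum_{j\in S}\big\{P_j(|\beta^\sigma_j|)-P_j(|\hat\beta_j|)\big\}.$$
In the spirit of Zhang and Zhang [20], we combine the penalty with part of the curvature. For all $t\ge0$,
$$\tfrac{c_0}2t^2+\lambda\min(t,\lambda)\ge\tfrac{c_0}2\lambda t .$$
If $A_0\ge4C_0/c_0$, it follows that
$$\tfrac{c_0}2\|\Delta\|^2+\tfrac{c_0}4\lambda\|\Delta_{S^c}\|_1\le Y+\eta.\tag{15}$$

**Part (b).** For $j\in S$, the function $P_j$ is subadditive and satisfies $P_j(t)\le\lambda^2+\lambda t$. So
$$Y\le\sum_{j\in S}P_j(|\Delta_j|)\le s\lambda^2+\sqrt s\lambda\|\Delta\| .$$
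The claim follows from (15) and (13).

**Part (c).** For large $A_0$, (13) gives
$$|\beta_j^\sigma-\beta_{0j}|\le|\beta_{0j}|/4\qquad(j\in S).\tag{16}$$
If $|\Delta_j|\le|\beta_{0j}|/4$, then $|\beta_j^\sigma|$ and $|\hat\beta_j|$ are both at least $|\beta_{0j}|/2$. The $j$th term of $Y$ is then at most $P_j'(|\beta_{0j}|/2)|\Delta_j|$. Otherwise, by concavity, it is at most
$$P_j\big(\tfrac54|\beta_{0j}|\big)\le\frac{5\beta_{0j}^2}{4A_0}\le\frac{20\Delta_j^2}{A_0}.$$
Thus $Y\le d_P\|\Delta\|+20\|\Delta\|^2/A_0$. For $A_0\ge80/c_0$, (15) gives the claim.

**Part (d).** By (c), $\|\Delta\|+\|\Delta_{S^c}\|_1\le C\lambda/A_0\le\lambda/4$. With (16), this gives the correct signs on $S$.

Suppose that $\hat\beta_j\neq0$ for some $j\notin S$. Let $\beta$ be any point of the segment along which this coordinate moves to zero. Then
$$n^{-1/2}\|X(\beta-\beta^\sigma)\|\le\sqrt{2K}\|\Delta_S\|+\sqrt K\|\Delta_{S^c}\|_1\le C\lambda/A_0 .$$
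By (13) and Cauchy–Schwarz, $|\partial_jL_\sigma(\beta)|\le C\lambda_0+C\lambda/A_0\le\lambda/2$. So setting $\hat\beta_j$ to zero raises the loss by at most $\lambda|\hat\beta_j|/2$. Since $|\hat\beta_j|\le\lambda$, it lowers the penalty by at least $\lambda|\hat\beta_j|$. This contradicts minimality. ∎

## 7. Proof of Theorem 1

Take $I=[\sigma_0/2,2\sigma_0]$ and $A\ge2^{\varsigma+1}A_0$. Constants may now depend on $\varsigma$.

**The oracle.** Whp $\hat\sigma\in I$, and then $\hat\beta^o=\beta^{\hat\sigma}$ by Theorem 3(a). Given $a$, let $\alpha$ be the unit vector in the direction of $X_S\hat\Sigma_S^{-1}a$. Then
$$\sqrt n\,a^T(\hat\beta^o_S-\beta_{0,S})=(a^T\hat\Sigma_S^{-1}a)^{1/2}\,\alpha^Tv_{\hat\sigma}.$$
Choose $\theta_n\to0$ with $|\hat\sigma-\sigma_0|\le\theta_n$ whp. Theorem 4(c), applied conditionally on $X$, and Lemma 10 give (1) for $\hat\beta^o$.

**Parts 1 and 2.** The penalty in (2) is $P_j(t)=\hat w_jt^q$, where $\hat w_j=\lambda^{2-q}(\delta/|\tilde\beta_j|)^\varsigma$. By the assumptions on the pilot, whp
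$$\hat w_j\ge\lambda^{2-q}\quad(j\notin S),\qquad2^{-\varsigma}w_j\le\hat w_j\le\min(2^\varsigma w_j,\lambda^{2-q})\quad(j\in S).$$
Since $\lambda^{2-q}t^q\ge\lambda\min(t,\lambda)$ and $P(\beta_0)\le2^\varsigma\Pi\to0$, condition (3) holds. For $j\in S$,
$$P_j(|\beta_{0j}|)\le(\lambda/|\beta_{0j}|)^{2-q}\beta_{0j}^2\le\beta_{0j}^2/A .$$
Finally $d_P\le2^{\varsigma+1}d$. Theorem 3 holds simultaneously for all penalties, so it applies to these random weights. Its parts (c) and (d) give parts 1 and 2.

**Part 3, sufficiency.** If $\sqrt n\,d\to0$, then $d/\lambda\to0$. So the support is correct whp, and $\sqrt n\|\hat\beta-\hat\beta^o\|=o_P(1)$. Hence (1) passes from $\hat\beta^o$ to $\hat\beta$.

**Part 3, necessity.** Suppose that $\hat\beta$ has the oracle property, but that $\sqrt n\,d\ge\epsilon>0$ along a subsequence. We work along that subsequence, on which $q>0$. Whp $\operatorname{supp}\hat\beta=S$. Define vectors in $\mathbb R^S$ by
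$$\Delta=\hat\beta_S-\hat\beta^o_S,\qquad g_j=qw_j|\beta_{0j}|^{q-1}\operatorname{sign}\beta_{0j},\qquad\hat g_j=q\hat w_j|\hat\beta_j|^{q-1}\operatorname{sign}\hat\beta_j .$$
Then $\|g\|=d$. Since $w_j\le\lambda^{2-q}$, we have $|g_j|\le|\beta_{0j}|/A$. Therefore $d^2\le\sum_j|g_j||\beta_{0j}|\le\Pi\to0$. Stationarity on $S$ gives
$$-\hat g=\nabla_SL_{\hat\sigma}(\hat\beta)-\nabla_SL_{\hat\sigma}(\hat\beta^o)=\frac1n\sum_ik_i\,x_{i,S}x_{i,S}^T\Delta,\tag{17}$$
where $k_i=\int_0^1\psi'_{\hat\sigma}(u_i-v_{\hat\sigma,i}-t\,x_{i,S}^T\Delta)\,dt$. By part 1, $\|\hat g\|\le C\|\Delta\|\le Cd$ whp.

Let $J=\{j\in S:|\Delta_j|>|\beta_{0j}|/4\}$. Then $\|g_J\|\le4\|\Delta\|/A\le Cd/A$. For $j\in S\setminus J$, (16) gives $\hat\beta_j/\beta_{0j}\in[1/2,3/2]$, so $g_j\hat g_j\ge2^{-\varsigma-1}g_j^2$. For $A$ large it follows that, whp,
$$g^T\hat g\ge2^{-\varsigma-1}(1-C/A^2)d^2-Cd^2/A\ge cd^2.\tag{18}$$

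Put $e=g/d$, a deterministic unit vector. For every fixed $M$,
$$\frac1n\sum_i\big(k_i-\psi'_{\hat\sigma}(u_i)\big)^2(e^Tx_{i,S})^2\le CM^2\big(\|v_{\hat\sigma}\|_\infty^2+\Delta^T\hat\Sigma_S\Delta\big)+C\,\mathbb E_n\big[(e^Tx_S)^2\mathbf 1\{|e^Tx_S|>M\}\big].$$
The first term on the right is $o_P(1)$, and the second has expectation at most $C\omega(M)$. So the left side is $o_P(1)$.

Multiply (17) by $e^T$. We make three replacements, each at a cost of $o_P(d)$:

* $k_i$ by $\psi'_{\hat\sigma}(u_i)$, using the last bound and Cauchy–Schwarz;
* $\psi'_{\hat\sigma}(u_i)$ by $b_{\hat\sigma}$, using $\sup_\sigma\|D_\sigma(\bar{\mathbf u})\|=o_P(1)$ from Step 1 of Section 4;
* $\hat\Sigma_S$ by $\Sigma_S$, using Lemma 10.

With (18), this yields
$$b_{\hat\sigma}\,e^T\Sigma_S\Delta\le-cd+o_P(d).$$
For the deterministic contrast $a=\Sigma_Se$, the statistic in (1) for $\hat\beta$ is therefore smaller than the one for $\hat\beta^o$ by at least $c\epsilon$, whp. They cannot both converge to $N(0,1)$. This is a contradiction. ∎

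## 8. The remaining proofs

**Proof of Corollary 2.** For large $n$ we have $1/\lambda\le\sqrt n$. Hence
$$\Pi=\lambda^2\sum_{j\in S}(|\beta_{0j}|/\lambda)^q\le e^2s\lambda^2\to0 .$$
Since $\beta_{\min}\ge\lambda$, also $nd^2\le nq^2s\lambda^2\le s\lambda^2\to0$. Apply Theorem 1. ∎

**Proof of Proposition 5.** In this proof, $L_\sigma$ is built from $\rho_0$. The function $\sigma\mapsto\mathbb E\rho_0(u/\sigma)$ is continuous and strictly decreasing from $1$ to $0$. By the law of large numbers and monotonicity, $\sigma_n(\beta_0)\to\sigma_0$ in probability. Comparing the criterion at $\check\beta$ and $\beta_0$ gives
$$\sigma_n(\check\beta)^2+N_\mu(\check\beta)\le\sigma_0^2+o_P(1).$$
This is the required upper bound. It also shows that $N_\mu(\check\beta)\le\sigma_0^2+1$ whp.

Fix $0<\sigma<\sigma_0$. Lemmas 12 and 6, with $\mu/\lambda_0\to\infty$, give
$$L_\sigma(\check\beta)\ge\mathbb E\rho_0(u/\sigma)-o_P(1).$$
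The right side exceeds $b$ whp. By monotonicity in $\sigma$, we get $\sigma_n(\check\beta)\ge\sigma$ whp. ∎
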